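\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ro}{\mathcal{R}_0}
\newcommand{\Rh}{\mathcal{R}_{\mathrm{hold}}}
\newcommand{\Rl}{\mathcal{R}_{\mathrm{leak}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Sample Amplification against Verifiers with Held-Out or Leaked Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
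\maketitle

\begin{abstract}
We study how far a sample of size $n$ can be enlarged before a verifier can tell it from genuine data. For discrete distributions on $d$ symbols and for Gaussians with unknown mean in $\R^d$, a verifier who knows the distribution permits order $n/\sqrt d$ extra points. Axelrod, Garg, Sharan and Valiant asked what happens when the verifier has only $v$ independent draws from the distribution, and what happens when it knows the distribution and also sees $\ell$ of the training points. We answer both questions for both families, with matching upper and lower bounds. With held-out data, amplification is unlimited when $v\ll n/d$. When $v\gg n/d$, the optimal number of extra points is of order $n/\sqrt d+n^{3/2}/\sqrt{dv}$, plus a term $n/v$ in the discrete case. For Gaussians with $v\ll n$, we also find the exact limiting error. With leaked data there is no intermediate rate: a leak of size $\ell\ll n/d$ leaves the rate $n/\sqrt d$ unchanged, while after a leak of size $\ell\gg n/d$ the amplifier cannot even output $n$ points.
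\end{abstract}

\section{Introduction}

Datasets are often padded with synthetic records generated from the real ones. Padding creates no information, but the result may still be statistically indistinguishable from a larger genuine sample. The \emph{sample amplification} problem of \citet{agsv} asks when this is so. An amplifier receives $n$ independent draws from an unknown distribution $P$ and returns $n+m$ points, and a verifier tries to distinguish these from $n+m$ independent draws from $P$.

Existing rates concern a verifier who knows $P$ exactly and knows nothing about the training sample. Real verifiers differ in both respects. Synthetic data are usually checked against a held-out sample, by a two-sample test \citep{gretton,lopez}, and an auditor may have access to some of the training records. Accordingly, \citet[Section 1.3]{agsv} posed two open problems:
\begin{quote}
``If the verifier, instead of knowing distribution $D$, receives only a set of independent draws from $D$, how much more power does this give the amplifier?''

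``If the verifier is given a uniformly random subsample of $X_n$ of size $n'\ll n$, how does the amount of possible amplification scale with $n'$?''
\end{quote}
Restricted verifiers were proposed again as a direction for future work by \citet{aghsv}.

This paper solves both problems, up to constant factors, for the discrete and Gaussian families of \citet{agsv}. The upper bounds for the first problem come from contaminating the data. A test that is valid for every distribution in the model must accept samples from a slightly contaminated version $Q$ of $P$. The amplifier therefore produces a sample from a random $Q$ whose contamination is built from its own input. This output may be very far from a genuine sample from $P$ in total variation, and yet the held-out points do not reveal the difference. For the lower bounds, we construct tests that are valid for all $Q$ and that use the submitted data to choose a direction in which to examine the held-out points.

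\subsection{Paper Organization}
Section~\ref{sec:problem} defines the two verification models, and Section~\ref{sec:related} reviews what was known. The rates for held-out and leaked data appear in Sections~\ref{sec:hold} and~\ref{sec:leak}, followed by special cases in Section~\ref{sec:examples}. Section~\ref{sec:gen} draws a consequence for the evaluation of generative models. Complete proofs are in the Appendix.

\section{Formal Problem Statement}\label{sec:problem}

Let $\cP$ be a class of distributions on a space $\mathcal X$. An \emph{amplifier} is a randomized map $T:\mathcal X^n\to\mathcal X^N$. Throughout, $X\sim P^n$ with $P\in\cP$, $Y=T(X)$, and $m=N-n$. The usual amplification risk is
\[
\Ro(n,N)=\inf_T\sup_{P\in\cP}\TV\big(\Law(Y),P^N\big).
\]

In the \emph{held-out} setting, the verifier sees $Y$ and an independent sample $Z\sim P^v$, where $v\ge1$. A verifier is a measurable function $V:\mathcal X^N\times\mathcal X^v\to[0,1]$, giving the probability of rejection. Since it is not told $P$, it must accept genuine data from every member of $\cP$. We therefore put $\operatorname{size}(V)=\sup_{Q\in\cP}\int V\,dQ^{N+v}$ and
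\begin{equation}\label{eq:hold}
\Rh(n,N,v)=\inf_T\sup_V\sup_{P\in\cP}\big\{\E V(Y,Z)-\operatorname{size}(V)\big\}.
\end{equation}
The quantifiers are those of the game in \citet[Definition 2]{agsv}: one amplifier must pass every valid verifier for every $P$. With their constants, the amplifier wins if $\Rh<1/12$ and loses if $\Rh>3/4$. A verifier may be designed to have good power at a particular $P$, as ours are, but it must remain valid at all others. We do not treat the different game in which the amplifier is tailored to one fixed test.

In the \emph{leaked} setting, the verifier knows $P$ and sees $X_I$. Here $I$ is a list of $\ell\in\{1,\dots,n\}$ indices drawn uniformly without replacement, independently of $(X,Y)$. The output must look like a fresh sample, so the risk is
\begin{equation}\label{eq:leak}
\Rl(n,N,\ell)=\inf_T\sup_{P\in\cP}\TV\big(\Law(Y,X_I),P^{N+\ell}\big).
\end{equation}
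This is nontrivial even for $N\le n$. The definitions give $\Rh\le\Ro\le\Rl$. All three risks are nondecreasing in $N$, since outputs can be discarded.

\subsection{Set up and Notation}
We write $\cD_d$ for the class of all distributions on $[d]=\{1,\dots,d\}$, with $d\ge2$, and $\cG_d=\{\mathcal N(\theta,I_d):\theta\in\R^d\}$, with $d\ge1$. A bar denotes a sample mean, and $\Phi$ is the standard normal distribution function. We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants that depend only on the error level $\epsilon$.

\begin{definition}[Threshold]
A function $\Delta$ of the parameters is a \emph{threshold} for a risk $\mathcal R$ if, along every sequence of parameter values, $\Delta\to0$ implies $\mathcal R\to0$, and $\Delta\to\infty$ implies $\mathcal R\to1$.
\end{definition}
Equivalently, for each $\epsilon\in(0,1)$ there are $c,C>0$, depending only on $\epsilon$, such that $\mathcal R\le\epsilon$ when $\Delta\le c$ and $\mathcal R\ge1-\epsilon$ when $\Delta\ge C$.

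\section{Related Work}\label{sec:related}

The closest papers are those of \citet{agsv} and \citet{aghsv}. We describe them first, and then turn to work on membership inference.

\subsection{Amplification against a Verifier Who Knows the Distribution}
\citet{agsv} showed that, under $\Ro$, both $\cD_d$ and $\cG_d$ permit
\begin{equation}\label{eq:old}
m\asymp n/\sqrt d
\end{equation}
extra points. \citet{aghsv} extended this rate to exponential families and product models. They also gave the Gaussian amplifier that we use, which preserves the sample mean. The risk $\Ro$ is the deficiency between two sample sizes, studied earlier by \citet{lecam} and \citet{mammen}, and in nonparametric models by \citet{lowzhou} and \citet{wiklund}. Recent work proves lower bounds for parities \citep{bansal} and uses amplification to estimate data-dependent probabilities \citep{feldman}.

To our knowledge, the only previous result for \eqref{eq:hold} is the achievability of \eqref{eq:old}, which follows from $\Rh\le\Ro$. We improve it by a factor $\sqrt{n/v}$ when $v\le n$, and by more in some regimes. Known lower bounds do not transfer, because their tests reject genuine data from distributions other than $P$. We keep two ingredients of the lower bounds of \citet{agsv}: the number of distinct symbols under a random support, and the error of the sample mean. The new step is to show that any $Q$ which could explain an abnormal value of these statistics is exposed by the held-out sample. In the discrete case we do this through the missing mass \citep{good}.

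\citet{arora} showed that a generator can fool discriminators of bounded capacity without learning the distribution. Our verifiers have unbounded capacity and are limited only by their data.

\subsection{Membership Inference}
\citet{agsv} observed that revealing the whole training sample turns amplification into learning. For smaller leaks, the closest work concerns tracing attacks, which detect a training point through its correlation with a released mean \citep{homer,sankararaman,dwork}. These attacks succeed once the dimension is large compared with the sample size, and our Gaussian verifier for \eqref{eq:leak} uses their inner product statistic. We determine the joint dependence on $n,N,\ell$ and $d$ for arbitrary amplifiers, in both families.

\section{Minimax Rates}

We begin with the three procedures that attain the held-out rates.

\paragraph{Amplifiers:} The \emph{bootstrap amplifier} draws $N$ points independently from the empirical distribution of $X$. The \emph{Gaussian amplifier} returns $Y_i=\bar X+g_i-\bar g$, where $g_1,\dots,g_N$ are independent standard Gaussian vectors.

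The \emph{urn amplifier} has a parameter $\alpha>0$ and runs the urn scheme of \citet{blackwell} on its input. For $t=0,\dots,N-1$, with probability $\epsilon_t=t/(\alpha+t)$ it lets $Y_{t+1}$ be a copy of a uniformly chosen earlier output. Otherwise it lets $Y_{t+1}$ be the next unused input, or an arbitrary point if none remains. Thus, while inputs last, each output comes from a contamination $(1-\epsilon_t)P+\epsilon_t\hat P_t$ in the sense of \citet{huber}, where $\hat P_t$ is the empirical distribution of the earlier outputs.

\subsection{Held-Out Data}\label{sec:hold}

\begin{theorem}[Minimax Rate, Held-Out Data]\label{thm:hold}
Let $m\ge1$. Thresholds for $\Rh(n,n+m,v)$ over $\cG_d$ and $\cD_d$ are, respectively,
\[
\Delta_{\cG}=\sqrt d\,\min\Big\{\frac mn\sqrt{\frac vn},\ \frac mn,\ \sqrt{\frac vn}\Big\}
\qquad\text{and}\qquad
\Delta_{\cD}=\min\Big\{\Delta_{\cG},\ \frac{mv}n\Big\}.
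\]
\end{theorem}

The upper bounds are proved in Appendices~\ref{app:ub-disc} and~\ref{app:ub-gauss}, and the lower bounds in Appendices~\ref{app:lb-gauss}--\ref{app:lb-small}. To read off the rates, fix $\epsilon\in(0,1)$ and let $m^*$ be the supremum of the $m\ge0$ with $\Rh\le\epsilon$. There are constants $c,C$, depending only on $\epsilon$, such that $m^*=\infty$ for $v\le cn/d$, while for $v\ge Cn/d$,
\begin{equation}\label{eq:mstar}
1+m^*\asymp
\begin{cases}
1+\dfrac n{\sqrt d}+\dfrac{n^{3/2}}{\sqrt{dv}}&\text{over }\cG_d,\\[2ex]
1+\dfrac n{\sqrt d}+\dfrac{n^{3/2}}{\sqrt{dv}}+\dfrac nv&\text{over }\cD_d.
\end{cases}
\end{equation}
In particular, order $n$ held-out points restrict the amplifier as much as exact knowledge of $P$ does. This is true even when $n\ll d$, so that these points are far too few to learn $P$.

For Gaussians we can also identify the constant whenever the held-out sample is much smaller than the training sample.

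\begin{theorem}[Exact Risk, Gaussian Case]\label{thm:exact}
There is a universal constant $C$ such that, over $\cG_d$ and for all $n,m,v,d\ge1$,
\[
\left|\Rh(n,n+m,v)-\left[2\Phi\Big(\frac{m}{2(n+m)}\sqrt{\frac{dv}n}\Big)-1\right]\right|\le C\Big(\frac vn\Big)^{1/3}.
\]
\end{theorem}

\subsection{Leaked Data}\label{sec:leak}

When training points leak, the two families behave in the same way.

\begin{theorem}[Minimax Rate, Leaked Data]\label{thm:leak}
Over both $\cG_d$ and $\cD_d$, a threshold for $\Rl(n,N,\ell)$ is
\[
\Delta_{\mathrm{leak}}=
\begin{cases}
\min\Big\{\dfrac{N\ell}{n-N},\ \dfrac{dN\ell}{n^2}\Big\}&\text{if }1\le N\le n,\\[2ex]
\dfrac{d\ell}n+\dfrac{dm^2}{n^2}&\text{if }N=n+m>n,
\end{cases}
\]
where $N\ell/0=\infty$.
\end{theorem}

The proof is in Appendices~\ref{app:ub-leak} and~\ref{app:lb-leak}. Let $N^*$ be the largest $N\ge0$ with $\Rl\le\epsilon$. If $\ell\le cn/d$, then $N^*\ge n$ and $1+N^*-n\asymp1+n/\sqrt d$, just as without a leak. If $\ell\ge Cn/d$, then
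\[
N^*<n\qquad\text{and}\qquad 1+N^*\asymp\frac n\ell+\frac{n^2}{d\ell}.
\]
So the amplification rate does not decay gradually with $\ell$. It is unchanged until $\ell$ is of order $n/d$, and beyond that point the amplifier has to shrink the sample.

\subsection{Examples}\label{sec:examples}

\paragraph{One extra point.} Under $\Ro$, producing one extra point takes $n\asymp\sqrt d$ training points. With held-out data, Theorem~\ref{thm:hold} lowers this to $\min\{\sqrt d,(dv)^{1/3}\}$ for Gaussians and to $\min\{\sqrt d,v\}$ for discrete distributions. With leaked data, Theorem~\ref{thm:leak} raises it to $d\ell$. Since learning either family to constant accuracy takes order $d$ points, a single leaked record removes the quadratic advantage of amplification over learning.

\paragraph{Arbitrary distributions.} Over the class of all distributions on $\R$, the threshold for $\Rh$ is $mv/n$ (Appendices~\ref{app:ub-disc} and~\ref{app:lb-disc}). Thus order $n/v$ points, and no more, can be added to a sample from an arbitrary distribution without detection by any distribution-free two-sample test.

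\section{Evaluation of Generative Models}\label{sec:gen}

A trained generator can be asked for any number of points. This corresponds to $N\to\infty$ in Theorem~\ref{thm:hold}, in which case only one term of the threshold remains.

\begin{corollary}
Over both $\cG_d$ and $\cD_d$, a threshold for $\sup_N\Rh(n,N,v)$ is $\sqrt{dv/n}$.
\end{corollary}

With $n\gg dv$ training points, the usual estimate $\hat P$ already satisfies $\E\,\TV(\hat P^v,P^v)\to0$. Hence a generator that passes every valid test at every output size needs as much data as this plug-in approach. The savings in \eqref{eq:mstar} are available only because the amplifier releases a sample of limited size.

\section{Conclusion}
We determined the rates of sample amplification against the weaker and the stronger verifier proposed by \citet{agsv}. Our findings can be summarized in three points.
\begin{enumerate}
\item Held-out data first constrain the amplifier at $v\asymp n/d$, and they are as effective as knowledge of the distribution at $v\asymp n$.
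\item The discrete and Gaussian families, which have the same rate under $\Ro$, have different rates under held-out verification. Copying records gives the discrete family a term $n/v$ that does not depend on the alphabet.
\item Leaked data do not affect the rate below $\ell\asymp n/d$, and they rule out amplification above it.
\end{enumerate}

\section*{Broader Impact}
These results indicate how much data an auditor needs in order to detect padding. They also show that passing a two-sample test with a small held-out set is weak evidence that records are genuine. An amplified sample contains no more information than its input and should not be reported as independent observations.

\appendix

\section{Set up}

All limits are taken along an arbitrary sequence of parameters. It suffices to prove each conclusion along some subsequence of any given sequence. We may therefore assume that any particular nonnegative quantity converges in $[0,\infty]$. We use Pinsker's inequality $\TV\le\sqrt{\KL/2}$ and the bound $\KL\le\chi^2$ without comment.

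\begin{lemma}[Mixtures]\label{lem:mix}
Suppose an amplifier has the property that, for every $P\in\cP$, there is a random $Q\in\cP$ with $\TV(\Law(Y,Z),\E Q^{N+v})\le\epsilon$. Then $\Rh\le\epsilon$.
\end{lemma}
\begin{proof}
For every $V$, we have $\E V(Y,Z)\le\E\int V\,dQ^{N+v}+\epsilon\le\operatorname{size}(V)+\epsilon$.
\end{proof}

\begin{lemma}[Calibration]\label{lem:cal}
For every class $\cP$ and every $v\ge N$, we have $\Rh\ge\Ro-3\lfloor v/N\rfloor^{-1/3}$.
\end{lemma}
\begin{proof}
Fix an amplifier, a distribution $P$ and an event $E\subseteq\mathcal X^N$. Put $\beta=P^N(E)$, $j=\lfloor v/N\rfloor$ and $t=j^{-1/3}$. Take $j$ disjoint blocks of length $N$ from $Z$. Reject if $Y\in E$ and the fraction of blocks lying in $E$ is at most $\beta+t$.

This fraction has variance at most $t^3/4$ under any distribution. By Chebyshev's inequality, the amplifier is rejected with probability at least $\Pr(Y\in E)-t/4$. Genuine data from $Q$ are rejected with probability at most $\beta+2t$ if $Q^N(E)\le\beta+2t$, and at most $t/4$ otherwise. Now take the supremum over $E$ and $P$.
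\end{proof}

\begin{lemma}[Occupancy]\label{lem:occ}
Consider $t$ independent draws from a distribution on $[d]$, and let $\pi_x$ be the probability that the symbol $x$ is absent. For weights $c_x\ge0$,
\[
\Var\sum_x c_x\mathbf 1\{x\text{ is absent}\}\le\sum_x c_x^2\pi_x(1-\pi_x).
\]
If $D$ is the number of distinct symbols of a fixed set $E$ that appear, then $\Var D\le\min\{\E D,\,2(t-\E D)\}$.
\end{lemma}
\begin{proof}
Since $(1-q-q')^t\le(1-q)^t(1-q')^t$, the absence indicators have nonpositive covariances. This gives the first claim, and also $\Var D\le\E D$.

Let $R=t-D$, and let $R_j$ be the same statistic for the $t-1$ draws other than the $j$th. Then $R-R_j$ equals $1$ if draw $j$ lies outside $E$ or coincides with another draw, and it equals $0$ otherwise. At most $2R$ draws are of the first kind. The Efron--Stein inequality \citep[Theorem 3.1]{blm} gives $\Var R\le\sum_j\E(R-R_j)^2\le2\E R$.
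\end{proof}

\section{Upper Bounds}

\subsection{Held-Out Data: Discrete Case}\label{app:ub-disc}

\begin{lemma}[Urn Amplifier]\label{lem:urn}
Let $m\ge1$, $\lambda\ge2$ and $8\lambda m\le N$. Over $\cD_d$,
\[
\Ro\le e^{-\lambda/8}+4\lambda\frac mN\sqrt d,
\qquad\text{and, if }v\le N,\qquad
\Rh\le e^{-\lambda/8}+16\lambda\frac mN\min\Big\{v,\sqrt{\frac{dv}N}\Big\}.
\]
\end{lemma}
\begin{proof}
Use the urn amplifier with $\alpha=N^2/(8\lambda m)\ge N$. For comparison, run the urn for $N+v$ steps with an unlimited supply of draws from $P$. Call the first $N$ outputs $Y'$ and the remaining ones $Z'$. By \citet{blackwell}, $\Law(Y',Z')=\E Q^{N+v}$, where $Q$ is a Dirichlet random measure with parameter $\alpha P$.

We can couple $Y$ and $Y'$ so that they agree whenever the number $K$ of copying steps among the first $N$ is at least $m$. The variable $K$ is a sum of independent Bernoulli variables, and
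\[
\E K=\sum_{t<N}\frac t{\alpha+t}\ge\frac{N(N-1)}{4\alpha}\ge\lambda m\ge2m.
\]
By Chernoff's bound, $\Pr(K<m)\le e^{-\E K/8}\le e^{-\lambda/8}$. It remains to analyze $Y'$.

Let $C_t(x)$ count the occurrences of $x$ in the first $t$ steps. The conditional law of the next output is $P_t=(\alpha P+C_t)/(\alpha+t)$. The count $C_t(x)$ is beta-binomial, with mean $tP(x)$ and variance $tP(x)(1-P(x))\frac{\alpha+t}{\alpha+1}$. Summing over the support of $P$ gives
\begin{equation}\label{eq:step}
\E\,\KL(P_t\|P)\le\E\chi^2(P_t\|P)\le\frac{(d-1)t}{(\alpha+1)(\alpha+t)}\le\frac{dt}{\alpha^2}.
\end{equation}
The chain rule over $t<N$ yields $\TV(\Law(Y'),P^N)\le\sqrt d\,N/(2\alpha)$, which proves the first bound.

Now let $v\le N$. The laws of $(Y',Z')$ and $(Y',Z)$ have the same first marginal, so the chain rule for their divergence involves only the steps $N\le t<N+v$. By \eqref{eq:step}, their total variation distance is at most $\sqrt{dvN}/\alpha$. It is also at most the probability that one of the last $v$ steps is a copying step, which is at most $2Nv/\alpha$. Substituting $\alpha$ and applying Lemma~\ref{lem:mix} proves the second bound.
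\end{proof}

Suppose that $\Delta_{\cD}\to0$. If $dv/n\to0$, use the bootstrap amplifier and take $Q$ in Lemma~\ref{lem:mix} to be the empirical distribution of $X$. Since $\E\chi^2(Q\|P)\le d/n$,
\[
\Rh\le\sup_P\E\,\TV(Q^v,P^v)\le\sqrt{dv/n}\to0.
\]
Otherwise we may assume that $dv/n$ is bounded away from zero. Then eventually $\Delta_{\cD}=\frac mn\min\{v,\sqrt{dv/n},\sqrt d\}$, and $m/n=O(\Delta_{\cD})$. Hence $\lambda=\Delta_{\cD}^{-1/2}$ is eventually admissible in Lemma~\ref{lem:urn}. If $v\le n$, both bounds of the lemma apply. If $v>n$ and $\Delta_{\cD}<1$, then $\Delta_{\cD}=m\sqrt d/n$ and the first bound suffices. In either case,
\[
\Rh\le e^{-\lambda/8}+16\lambda\Delta_{\cD}\to0.
\]

The mixture representation and the bound $2Nv/\alpha$ hold for every $P$ on $\R$. So the same proof shows that $\Rh\to0$ over all distributions on $\R$ whenever $mv/n\to0$.

\subsection{Held-Out Data: Gaussian Case}\label{app:ub-gauss}

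Put $\eta=m/N$ and $\delta=\eta\sqrt{dv/n}$. For the Gaussian amplifier, $\bar Y\sim\mathcal N(\theta,I_d/n)$, and the residuals $Y_i-\bar Y$ are independent of $\bar Y$ and distributed as in a genuine sample. For $x\ge0$, we have $\KL(\mathcal N(0,(1+x)I_d)\,\|\,\mathcal N(0,I_d))\le dx^2/4$. Taking $x=m/n$ gives
\begin{equation}\label{eq:gauss0}
\Ro\le m\sqrt d/n.
\end{equation}

Moreover, $Y$ has exactly the law of a sample from $Q=\mathcal N(\theta+\mu,I_d)$, where $\mu\sim\mathcal N(0,(1/n-1/N)I_d)$. Let $Z'$ consist of $v$ further draws from this $Q$. Given $Y$,
\[
\bar Z'-\theta\sim\mathcal N\Big(\eta(\bar Y-\theta),\ \frac{1+x}vI_d\Big),\qquad x=\frac{v\eta}N,
\]
whereas $\bar Z-\theta\sim\mathcal N(0,I_d/v)$. The residuals of $Z$ and of $Z'$ have the same law and are independent of $Y$ and of the means. We change first the variance and then the mean. By Lemma~\ref{lem:mix} and the concavity of $\Phi$ on $[0,\infty)$,
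\begin{equation}\label{eq:gaussub}
\Rh\le x\sqrt d+\E\Big[2\Phi\Big(\tfrac12\eta\sqrt v\,\norm{\bar Y-\theta}\Big)-1\Big]\le\delta\sqrt{v/n}+2\Phi(\delta/2)-1.
\end{equation}

If $v\le n$, this is at most $2\delta\le2\Delta_{\cG}$. If $v>n$ and $\Delta_{\cG}<1$, then $\Delta_{\cG}=m\sqrt d/n$ and \eqref{eq:gauss0} applies. This proves the upper bound in Theorem~\ref{thm:hold}.

For Theorem~\ref{thm:exact}, use \eqref{eq:gaussub} when $\delta\le(n/v)^{1/6}$. For larger $\delta$, Chebyshev's inequality gives $2\Phi(\delta/2)-1\ge1-4(v/n)^{1/3}$, so the bound $\Rh\le1$ suffices.

\subsection{Leaked Data}\label{app:ub-leak}

First let $N\le n$ and output $Y=(X_1,\dots,X_N)$. If $I$ avoids $[N]$, then $(Y,X_I)$ has law $P^{N+\ell}$. Hence $\Rl\le N\ell/n\le N\ell/(n-N)$ for every class. We next show that $\Rl\to0$ when $d\rho^2\to0$, where $\rho^2=N\ell/n^2$.

For $\cD_d$, keep the same output and use the orthogonal decomposition of \citet{hoeffding}. Let $1,\phi_1,\dots,\phi_k$, with $k<d$, be an orthonormal basis of $L^2(P)$. Let $a$ be a multiset of $j$ indices from $[k]$, and let $c_a$ be its number of distinct orderings. Define $\Psi_{a,t}(x_1,\dots,x_t)$ as the sum of the $c_a\binom tj$ distinct products obtained by evaluating the functions listed in $a$ at $j$ different coordinates. These products are orthonormal, and the $\Psi_{a,t}$ with $j\le t$ form an orthogonal basis of the symmetric functions in $L^2(P^t)$. Counting the products common to two such sums gives
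\[
\E\big[\Psi_{a,N}(Y)\Psi_{a',\ell}(X_I)\big]=\mathbf 1\{a=a'\}\,c_a\binom Nj\binom\ell j\Big/\binom nj.
\]
The density of $(Y,X_I)$ with respect to $P^{N+\ell}$ is symmetric within each of the two blocks. There are at most $d^j$ multisets of size $j$. Parseval's identity therefore yields
\[
\chi^2\big(\Law(Y,X_I)\,\|\,P^{N+\ell}\big)\le\sum_{j=1}^{\min(N,\ell)}d^j\,\frac{\binom Nj\binom\ell j}{\binom nj^2}\le\sum_{j\ge1}(d\rho^2)^j\to0.
\]

For $\cG_d$, let $\bar Y$ be $\bar X$ plus independent $\mathcal N(0,(1/N-1/n)I_d)$ noise, and add fresh residuals $g_i-\bar g$. Both $Y$ and $X_I$ then have the correct marginal law. They depend on each other only through their means, which are jointly Gaussian with correlation $\rho$ in each coordinate. The KL divergence from $P^{N+\ell}$ is $-\frac d2\log(1-\rho^2)\to0$.

Finally, let $N>n$ and $\Delta_{\mathrm{leak}}\to0$. Apply the preceding construction with output size $n$, whose error tends to zero because $d\ell/n\to0$. Then amplify the result from $n$ to $N$ points. By data processing and the triangle inequality, this adds at most $\Ro(n,N)$ to the error. Since $m\sqrt d/n\to0$, we have $\Ro\to0$ by Lemma~\ref{lem:urn} or by \eqref{eq:gauss0}.

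\section{Lower Bounds}

We fix an arbitrary amplifier, draw $\theta$ from a prior, and construct a verifier for each $\theta$. The worst-case advantage of a verifier is at least the average over $\theta$. All estimates below are uniform in the amplifier.

\subsection{Two Priors}\label{app:priors}

\paragraph{Gaussian prior.} Let $\theta\sim\mathcal N(0,\sigma^2I_d)$ and $\xi=\bar X-\theta$. Given $X$, the vector $\xi$ is Gaussian with mean $\bar X/(1+n\sigma^2)$ and covariance $\sigma^2I_d/(1+n\sigma^2)$. For fixed $n$ and $d$, the expected total variation distance between this law and $\mathcal N(0,I_d/n)$ tends to zero as $\sigma\to\infty$. At an arbitrarily small cost, we may thus compute probabilities for the amplifier as if
\begin{equation}\label{eq:flat}
\xi\sim\mathcal N(0,I_d/n)\quad\text{were independent of }(X,Y,I,Z-\theta).
\end{equation}
Since $\bar Y-\theta=\xi+(\bar Y-\bar X)$, the inequality of \citet{anderson} then gives
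\begin{equation}\label{eq:anderson}
\Pr(\norm{\bar Y-\theta}<r)\le\Pr(\norm\xi<r)\qquad\text{for all }r>0.
\end{equation}

\paragraph{Discrete prior.} Fix an integer $L\ge4$, and let $s=\lfloor(d-1)/L\rfloor$. We use this prior only when $d\to\infty$, and we let $L\to\infty$ last. Identify a subset of $[d]$ with $\{0\}\cup([s]\times[L])$. Draw $\theta$ uniformly from $[L]^s$, and put $S=\{(i,\theta_i):i\in[s]\}$. For a parameter $p\le1/s$, let $P=P_\theta$ give mass $p$ to each symbol of $S$ and mass $1-w$ to $0$, where $w=sp$.

Call the symbols in $S$ \emph{right}, and those outside $S\cup\{0\}$ \emph{wrong}. For a sample $y$, let $A(y)$ and $B(y)$ be its numbers of distinct right and wrong symbols, and let $G(y)=A(y)-B(y)$.

\begin{lemma}[Guessing]\label{lem:guess}
For every amplifier, $\E A(Y)\le n+N/L$. Moreover, with probability at least $1-L^{-1/2}$, at least $G(Y)$ distinct right symbols appear in both $X$ and $Y$.
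\end{lemma}
\begin{proof}
Condition on $(X,Y)$. For the rows $i\in[s]$ that do not occur in $X$, the labels $\theta_i$ are independent and uniform. Each symbol of $Y$ in such a row is right with probability $1/L$, which gives the first claim.

Suppose $Y$ has $j$ distinct symbols in such a row, and let $\omega_i$ be the contribution of that row to $G(Y)$. Then $\omega_i=2-j$ with probability $j/L$, and $\omega_i=-j$ otherwise. Put $z=\sqrt L\ge2$. If $j=0$, then $\E z^{\omega_i}=1$. If $j\ge1$, then
\[
\E z^{\omega_i}\le\frac{jz^{2-j}}L+\frac1z\le\frac2z\le1.
\]
By Markov's inequality, $\Pr(\sum_i\omega_i\ge1)\le1/z$. Outside this event, $G(Y)$ is at most the number of right symbols of $Y$ in the remaining rows, and all of those appear in $X$.
\end{proof}

\subsection{Held-Out Data: Gaussian Case}\label{app:lb-gauss}

Let $r_n=\sqrt{d/n}$, $r_N=\sqrt{d/N}$ and $b=r_n-r_N^2/r_n=\eta r_n$, so that $\delta=b\sqrt v$. Write $U=\bar Y-\theta$, $R=\norm U$ and $e=U/R$. For $0<t\le r_n/2$, consider the verifier that rejects when
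\[
R\ge r_n-t\qquad\text{and}\qquad\ip e{\bar Z-\theta}\le b/2.
\]

\emph{Power.} We have $\E(\norm\xi-r_n)^2\le\E(\norm\xi^2-r_n^2)^2/r_n^2=2/n$. Given $Y$, the inner product above has law $\mathcal N(0,1/v)$. By \eqref{eq:anderson}, the amplifier is rejected with probability at least $\Phi(\delta/2)-2/(nt^2)$.

\emph{Size.} Suppose that $Y$ and $Z$ are genuine samples with an arbitrary mean $\theta+\mu$. Then $U=\mu+\zeta$ with $\zeta\sim\mathcal N(0,I_d/N)$. With probability at least $1-3/(nt^2)$,
\[
\norm\zeta\le r_N+t\qquad\text{and}\qquad\ip\mu\zeta\le t\norm\mu.
\]
Assume these bounds and $R\ge r_n-t$. Then $\norm\zeta\le3R$, and so $\norm\mu\le4R$. The identity $\ip U\mu=R^2-\norm\zeta^2-\ip\mu\zeta$ gives
\[
\ip e\mu\ge r_n-t-\frac{(r_N+t)^2}{r_n-t}-4t\ge b-20t.
\]
The last step holds because the fraction has derivative at most $15$ for $t\in[0,r_n/2]$. Given such a $Y$, the rejection probability is at most $\Phi(-\delta/2+20t\sqrt v)$. Together with the power bound, this shows that
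\begin{equation}\label{eq:gausslb}
\Rh\ge\Phi(\delta/2)-\Phi(-\delta/2+20t\sqrt v)-\frac5{nt^2}.
\end{equation}

For Theorem~\ref{thm:exact}, take $t=n^{-1/3}v^{-1/6}$, so that $t\sqrt v=1/(nt^2)=(v/n)^{1/3}$. If this $t$ exceeds $r_n/2$, then $\delta\le2(v/n)^{1/3}$, and the lower bound follows from $\Rh\ge0$. This completes the proof of Theorem~\ref{thm:exact}.

For Theorem~\ref{thm:hold}, suppose that $\Delta_{\cG}\to\infty$ and $d\to\infty$. Since $\eta\ge\frac12\min\{m/n,1\}$, we have $b\sqrt{\min(n,v)}\ge\frac12\min\{\Delta_{\cG},\sqrt d\}\to\infty$. Taking $t=b/80$ in \eqref{eq:gausslb} gives $\Rh\to1$. Bounded $d$ is treated in Appendix~\ref{app:lb-small}.

\subsection{Held-Out Data: Discrete Case}\label{app:lb-disc}

Suppose that $\Delta_{\cD}\to\infty$ and $d\to\infty$. We show that $\liminf\Rh\ge1-2L^{-1/2}$ for each fixed $L$.

\subsubsection*{Bounded $v$}
Here $m/n\to\infty$ and $s/n\to\infty$. After discarding outputs, we may assume that $N/n\to\infty$ and $N/s\to0$. Take $p=1/s$. Reject if $A(Y)\le N/\sqrt L$ and $Z_1$ is a right symbol absent from $Y$. By Lemma~\ref{lem:guess} and Markov's inequality, the amplifier is rejected with probability at least
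\[
1-\sqrt L\,(n/N+1/L)-N/s=1-L^{-1/2}-o(1).
\]
On rejection, the pooled sample $(Y,Z_1)$ has at most $N/\sqrt L+1$ distinct right symbols, and its last entry is a right symbol that occurs only once. Genuine data are exchangeable, so the size is at most $(N/\sqrt L+1)/(N+1)=L^{-1/2}+o(1)$.

\subsubsection*{Growing $v$}
Now let $v\to\infty$. Replacing $m$ by $\min(m,n)$ leaves $\Delta_{\cD}$ at least as large as the minimum of its old value, $v$ and $\sqrt d$. We may therefore assume that $m\le n$. With $\eta=m/N$, the quantities $\eta v$, $\eta^2s$ and $\eta^2sv/N$ all tend to infinity. Set
\[
p=\frac1{\max(s,N)},\qquad w=\min\Big\{1,\frac sN\Big\},\qquad u=\min\Big\{\frac sN,\frac Ns\Big\}=\frac{w^2N}s.
\]
The expected number of distinct right symbols in $t$ draws from $P$ is $a_t=s(1-(1-p)^t)$. Define
\[
\Gamma=a_N-a_n=w\sum_{t=n}^{N-1}(1-p)^t\ge\frac{wm}3,\qquad\gamma=\frac\Gamma N.
\]
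Then $\gamma^2/u\ge\eta^2s/(9N)$ and $\gamma v\ge\frac13\min\{\eta v,\eta^2sv/N\}$. Consequently,
\begin{equation}\label{eq:conds}
\frac{\gamma^2\min(N,v)}u\to\infty\qquad\text{and}\qquad\gamma v\to\infty.
\end{equation}

For $t\le N$ draws from $P$, Lemma~\ref{lem:occ} gives $\Var A\le Nu$. Indeed, if $s<N$ then $a_t\le s=Nu$, and if $s\ge N$ then $2(t-a_t)\le t^2/s\le Nu$. By \eqref{eq:conds}, $Nu=o(\Gamma^2)$. So the event
\[
E_1=\{G(Y)\le a_n+\Gamma/4\}
\]
has probability $o(1)$ under $P^N$. On the other hand, $G(Y)\le A(X)$ on the event of Lemma~\ref{lem:guess}. Hence $E_1$ has probability at least $1-L^{-1/2}-o(1)$ for the amplifier. If $v/N\to\infty$, Lemma~\ref{lem:cal} finishes the proof.

It remains to treat $v=O(N)$, in which case \eqref{eq:conds} also gives $\Gamma\to\infty$. Let $M$ be the set of right symbols missing from $Y_1,\dots,Y_{N-1}$, and put
\[
H=P(M)-\frac1v\sum_{j=1}^v\mathbf 1\{Z_j\in M\}.
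\]
The verifier rejects when all three of the following events occur:
\[
E_1,\qquad E_2=\{Z\text{ contains no wrong symbol}\},\qquad E_3=\{H\le\gamma/8\}.
\]
For every $Y$,
\begin{equation}\label{eq:PM}
P(M)\le u\ \text{ if }s<N,\qquad 1-P(M)\le u\ \text{ if }s\ge N.
\end{equation}

\emph{Power.} When $Z\sim P^v$, the event $E_2$ always holds. Given $Y$ and $\theta$, the statistic $H$ has mean zero and, by \eqref{eq:PM}, variance at most $u/v=o(\gamma^2)$. The amplifier is therefore rejected with probability at least $1-L^{-1/2}-o(1)$.

\emph{Size.} Fix $\theta$, and let $(Y,Z)\sim Q^{N+v}$ for an arbitrary $Q=(q_x)$. Let $F=\E G(Y)$, and let $\beta$ be the total $Q$-mass of the wrong symbols. In each of three cases we show that one of $E_1,E_2,E_3$ has probability $o(1)$, uniformly in $Q$.

\begin{enumerate}
\item Suppose that $F\ge a_N-\Gamma/2$. If $s<N$, then $\E B\le\E A\le s$ because $F\ge0$, and Lemma~\ref{lem:occ} gives $\Var G\le2\Var A+2\Var B\le4Nu$. If $s\ge N$, the same lemma gives
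\[
\Var G\le4(N-\E A)+2\E B\le4(N-F)\le2Nu+2\Gamma.
\]
On $E_1$ we have $G\le F-\Gamma/4$. Hence $\Pr(E_1)\le16(4Nu+2\Gamma)/\Gamma^2\to0$.

\item Suppose that $\beta\ge\gamma/4$. Then $\Pr(E_2)\le e^{-\gamma v/4}\to0$.

\item Suppose that neither holds. Put $\pi_x=(1-q_x)^{N-1}$ and $h=\E H=\sum_{x\in S}\pi_x(p-q_x)$. The function $f(q)=1-(1-q)^N$ is concave, so $f(p)-f(q_x)\le N\pi_x(p-q_x)$. Since $\E B\le N\beta$,
\[
\frac\Gamma2<a_N-F=\sum_{x\in S}\big(f(p)-f(q_x)\big)+\E B\le Nh+\frac\Gamma4.
\]
Thus $h>\gamma/4$. In words, a distribution that produces too few right symbols must put too little mass on those that were missed.

To bound the variance of $H$, let $\bar q=\E Q(M)=\E P(M)-h$. By \eqref{eq:PM}, $\bar q\le u$ if $s<N$, and $1-\bar q\le u+h$ if $s\ge N$. Therefore $\E\Var(H\mid Y)\le(u+h)/v$. Next, $\E[H\mid Y]=P(M)-Q(M)$, and Lemma~\ref{lem:occ} gives
\[
\Var P(M)\le p^2\min(s,N)\le\frac uN,\qquad\Var Q(M)\le\sum_{x\in S}q_x^2\pi_x(1-\pi_x).
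\]
Both $Nq_x\pi_x$ and $\binom{N+1}2q_x^2\pi_x$ are binomial probabilities, so they are at most $1$. The last sum is thus at most $\min\{(1-\bar q)/N,\,2s/N^2\}\le2(u+h)/N$. Altogether, $\Var H\le7(u+h)/\min(N,v)$. On $E_3$ we have $H\le h/2$, and so
\[
\Pr(E_3)\le\frac{28(u+h)}{h^2\min(N,v)}\le\frac{448\,u}{\gamma^2\min(N,v)}+\frac{112}{\gamma\min(N,v)}\to0.
\]
\end{enumerate}
The size tends to zero, which proves the claim.

For the class of all distributions on $\R$, first map every point outside $[d]$ to the symbol $1$, and then apply a verifier for $\cD_d$. This shows that the risk is at least that of $\cD_d$ for every $d$. Taking $d$ large enough gives $\Rh\to1$ whenever $mv/n\to\infty$.

\subsection{Held-Out Data: Bounded Dimension}\label{app:lb-small}

If $d$ is bounded and the threshold diverges, then $m/n\to\infty$ and $v/n\to\infty$. After discarding outputs, we may assume that $N/n\to\infty$ and $v/N\to\infty$. By Lemma~\ref{lem:cal}, it suffices to show that $\Ro\to1$.

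For $\cG_d$, the event $\{\norm{\bar Y-\theta}<(nN)^{-1/4}\}$ has probability tending to one for genuine data. By \eqref{eq:anderson}, its probability tends to zero for the amplifier.

For $\cD_d$, fix an integer $J$ and draw $j$ uniformly from $[J]$. Let $P_j$ give mass $j/(J^2n)$ to the symbol $2$ and the rest to the symbol $1$. Consider the event that the frequency of $2$ in $Y$ differs from $j/(J^2n)$ by less than $1/(2J^2n)$. Under $P_j^N$, it has probability at least $1-4J^3n/N\to1$. These events are disjoint for different $j$, and $X=(1,\dots,1)$ with probability at least $1-1/J$. Their average probability for the amplifier is therefore at most $2/J$. Letting $J\to\infty$ completes the proof of Theorem~\ref{thm:hold}.

\subsection{Leaked Data}\label{app:lb-leak}

Suppose that $\Delta_{\mathrm{leak}}\to\infty$. If $N>n$ and $dm^2/n^2\to\infty$, then Theorem~\ref{thm:hold}, applied with $v$ large enough, gives $\Rl\ge\Rh\to1$. If $N>n$ and $d\ell/n\to\infty$, we discard outputs until $N=n$. So we may assume that
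\begin{equation}\label{eq:leakconds}
N\le n,\qquad\frac{n-N}{N\ell}\to0,\qquad\frac{n^2}{dN\ell}\to0.
\end{equation}
In particular, $d\to\infty$ and $n/(N\ell)\le1+o(1)$. Fix $\kappa\in(0,1/10)$.

\subsubsection*{Discrete Case}
Use the discrete prior with $p=\min\{1/s,\kappa^2/n\}$, and put $\nu=wN\ell/n$. We may assume that either $w=1$ throughout or $w<1$ throughout. In the latter case, $wN\ge\nu=\kappa^2sN\ell/n^2\to\infty$. Let $J$ be the number of leaked entries that are right symbols appearing in $Y$. The verifier accepts when
\[
G(Y)\ge(1-\kappa)wN\qquad\text{and}\qquad J<\nu/2.
\]

Under $P^{N+\ell}$, we have $G=A$. The number $K$ of nonzero entries of $Y$ is binomial, and
\[
\Pr\big(K<(1-\kappa/2)wN\big)\le\frac{4(1-w)}{\kappa^2wN}\to0.
\]
The difference $K-A$ is at most the number of pairs of equal nonzero entries, whose mean is $\binom N2sp^2\le\kappa^2wN/2$. So $K-A\le\kappa wN/2$ with probability at least $1-\kappa$. Finally, $\E J=\ell p\,\E A\le\kappa^2\nu$. The verifier therefore accepts with probability at least $1-\kappa-2\kappa^2-o(1)$.

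For the amplifier, condition on $(\theta,X,Y)$. Suppose that $G(Y)\ge(1-\kappa)wN$ and that the event of Lemma~\ref{lem:guess} holds. Then a fraction $f\ge(1-\kappa)wN/n$ of the input positions hold a right symbol that appears in $Y$. The count $J$ is hypergeometric, with mean $\ell f\ge0.9\,\nu$ and variance at most $\ell f(1-f)$. By Chebyshev's inequality,
\[
\Pr(J<\nu/2)\le\frac{6(1-f)}{\ell f}\le
\begin{cases}
7/\nu&\text{if }w<1,\\
7(n-N+\kappa N)/(N\ell)&\text{if }w=1.
\end{cases}
\]
Both bounds are at most $7\kappa+o(1)$. Hence $\liminf\Rl\ge1-9\kappa-L^{-1/2}$, and we let $\kappa\to0$ and $L\to\infty$.

\subsubsection*{Gaussian Case}
Let $U=\bar Y-\theta$ and $U'=\bar X_I-\theta$. The verifier accepts when
\[
\norm U^2\le(1+\kappa)\frac dN\qquad\text{and}\qquad\ip U{U'}\le\frac d{2n}.
\]
Under $P^{N+\ell}$, the first condition holds with probability tending to one because $d\to\infty$. So does the second, by \eqref{eq:leakconds}, since $\ip U{U'}$ has mean zero and variance $d/(N\ell)$.

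For the amplifier, use \eqref{eq:flat} and write $U=\xi+W$ and $U'=\xi+W'$, where $W=\bar Y-\bar X$ and $W'=\bar X_I-\bar X$. Put $\tau^2=(1+2\kappa)d/N-d/n$. Given $W$ with $\norm W=\tau$, the variable $\norm U^2$ has mean $(1+2\kappa)d/N$ and variance $2d/n^2+4\tau^2/n=O(d/N^2)$. Its law is stochastically increasing in $\norm W$. Thus the probability of accepting with $\norm W>\tau$ is $O(1/(\kappa^2d))=o(1)$.

On the event $\{\norm W\le\tau\}$, expand
\[
\ip U{U'}=\norm\xi^2+\ip\xi W+\ip\xi{W'}+\ip W{W'}.
\]
The first term, divided by $d/n$, tends to one in probability. On this event, the next two terms have second moments at most $\tau^2/n$ and $d/(n\ell)$. By \eqref{eq:leakconds}, both are $o(d^2/n^2)$.

For the last term, let $\hat\Sigma=\frac1n\sum_i(X_i-\bar X)(X_i-\bar X)^\top$. Sampling without replacement gives $\E[\ip W{W'}^2\mid X,Y]\le W^\top\hat\Sigma W/\ell$. An $n\times d$ standard Gaussian matrix has expected squared operator norm at most $C(n+d)$ \citep[Theorem 4.4.5]{vershynin}, so $\E\norm{\hat\Sigma}_{\mathrm{op}}\le C(1+d/n)$. Consequently,
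\[
\frac{n^2}{d^2}\,\E\big[\ip W{W'}^2;\ \norm W\le\tau\big]
\le C\Big(\frac{\tau^2n^2}{d^2\ell}+\frac{\tau^2n}{d\ell}\Big)
\le C\Big(\frac{2n^2}{dN\ell}+\frac{n-N+2\kappa n}{N\ell}\Big)\le2C\kappa+o(1).
\]
Outside an event of probability $o(1)$, acceptance requires both $\norm W\le\tau$ and $\ip W{W'}\le-d/(4n)$. By Markov's inequality, the amplifier is accepted with probability at most $32C\kappa+o(1)$. Letting $\kappa\to0$ completes the proof of Theorem~\ref{thm:leak}.

\end{document}
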